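\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, tikz}
\usepackage{hyperref}

\begin{document}

\title{A short construction of 4-regular 4-connected graphs with few Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.}
Thomassen and Zamfirescu showed that infinitely many 4-regular 4-connected graphs have the same positive number of Hamiltonian cycles. We give a simpler proof, in which one edge of the Petersen graph is replaced by the square of a path.
\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction}

A large 3-regular 3-connected Hamiltonian graph may have only three Hamiltonian cycles, since expanding a vertex of such a graph into a triangle does not change their number. In degree~4 it is harder to keep the number small. Sheehan~\cite{Sh75} conjectured that it is never~1, and Haythorpe~\cite{Ha18} conjectured that, when positive, it grows exponentially with the order. Thomassen and Zamfirescu~\cite{TZ21} disproved the latter conjecture, even for 4-connected graphs, by constructing an infinite family in which the number is constant. Zamfirescu~\cite{Za22} then found such families of connectivity 2 and 3, including planar ones. For higher degrees, see the exponential upper bounds of Jooken~\cite{Jo23}.

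The construction in~\cite{TZ21} joins two copies of a modified Petersen graph by two long zig-zag strips, and removes double edges by an operation of Meredith~\cite{Me73}. To control the ways of traversing the two strips, it requires three conditions on the modified graph, one of which excludes Hamiltonian paths between various pairs of vertices in five of its subgraphs. A single strip is used in~\cite[Lemma~1]{Za22}. There it is inserted into a 4-cycle satisfying five conditions, and its traversals are examined case by case.

In this note we give a simpler proof of the theorem of Thomassen and Zamfirescu. The Petersen graph, the strip and Meredith's operation are all taken from their proof. What is new is the position of the strip: we use one Petersen graph and put one strip in place of an \emph{edge}. If the strip is cut in two and each part is contracted, the Petersen graph reappears. This observation replaces the conditions and the case analysis. The resulting graphs are covered by two disjoint cycles, which also gives a direct proof of 4-connectedness. The only result we quote is that the Petersen graph is not Hamiltonian.

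\section{4-regular 4-connected graphs from one Petersen graph and one strip}

\noindent \textbf{Theorem} (Thomassen and Zamfirescu~\cite{TZ21}). \emph{For some integer $c>0$, infinitely many simple $4$-regular $4$-connected graphs have exactly $c$ Hamiltonian cycles.}

\bigskip

\noindent \emph{Proof.} Let $P$ be the Petersen graph, with outer pentagon $auvbw$, inner pentagon $a'v'w'u'b'$, and an edge $zz'$ for each outer vertex $z$. Let $n\ge 7$. To obtain the graph $G_n$ (Fig.~1), delete $u$ and $v$ from $P$, add vertices $x_1,\dots,x_n$ with an edge $x_ix_j$ whenever $1\le |i-j|\le 2$, and add the edges
\[
u'x_1,\qquad ax_2,\qquad bx_{n-1},\qquad v'x_n .
\]
We call $aa'$, $bb'$, $ww'$, $u'x_1$, $v'x_n$ the \emph{spokes}. Their ten ends have degree~3, and the other vertices $x_2,\dots,x_{n-1}$ have degree~4.

\begin{center}
\begin{tikzpicture}[scale=0.9, dot/.style={circle,fill,inner sep=1.6pt}]
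\node[dot,label=below left:{$x_1$}] (x1) at (-2.4,2) {};
\node[dot,label=above:{$x_2$}] (x2) at (-1.8,2.9) {};
\node[dot,label=below:{$x_3$}] (x3) at (-1.2,2) {};
\node[dot,label=above:{$x_4$}] (x4) at (-0.6,2.9) {};
\node[dot,label=below:{$x_5$}] (x5) at (0,2) {};
\node[dot,label=above:{$x_6$}] (x6) at (0.6,2.9) {};
\node[dot,label=below:{$x_7$}] (x7) at (1.2,2) {};
\node[dot,label=above:{$x_8$}] (x8) at (1.8,2.9) {};
\node[dot,label=below right:{$x_9$}] (x9) at (2.4,2) {};
\node[dot,label=left:{$a$}] (a) at (-3.7,-0.8) {};
\node[dot,label=right:{$b$}] (b) at (3.7,-0.8) {};
\node[dot,label=below:{$w$}] (w) at (0,-2.9) {};
\node[dot,label=left:{$u'$}] (U) at (-0.9,0.6) {};
\node[dot,label=right:{$v'$}] (V) at (0.9,0.6) {};
\node[dot,label=below:{$a'$}] (A) at (-1.45,-0.8) {};
\node[dot,label=below:{$b'$}] (B) at (1.45,-0.8) {};
\node[dot,label=right:{$w'$}] (W) at (0,-1.8) {};
\draw (x1)--(x2)--(x3)--(x4)--(x5)--(x6)--(x7)--(x8)--(x9);
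\draw (x1)--(x3)--(x5)--(x7)--(x9) (x2)--(x4)--(x6)--(x8);
\draw (x2) to[out=180,in=90] (a);
\draw (x8) to[out=0,in=90] (b);
\draw (a)--(w)--(b) (A)--(V)--(W)--(U)--(B)--(A);
\draw[line width=2pt] (a)--(A) (b)--(B) (w)--(W) (x1)--(U) (x9)--(V);
\end{tikzpicture}\\
Fig.~1: The graph $G_9$, with its spokes in bold.
\end{center}

Now double the spokes and apply Meredith's operation to their ten ends. That is, replace each of these vertices by a copy of $K_{3,4}$, called a \emph{cell}, and attach its four edges to the four vertices of the larger colour class, called \emph{ports}, one edge to each port. The result is a simple 4-regular graph $H_n$ of order $n+68$. Its ten edges arising from spokes are pairwise disjoint, and we call them spokes as well.

\bigskip

\noindent (1) \emph{$G_n$ has at least one and at most $2^{28}$ Hamiltonian cycles.}

\smallskip

One Hamiltonian cycle is $u'w'v'a'b'bwa\,x_2x_4\ldots x_3x_1\,u'$, where the even indices are visited in increasing order and then the odd ones in decreasing order.

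Let $C$ be any Hamiltonian cycle. For $2\le i\le n-2$, the edges between $L=\{x_1,\dots,x_i\}$ and $R=\{x_{i+1},\dots,x_n\}$ form the set
\[
E_i=\{x_{i-1}x_{i+1},\ x_ix_{i+1},\ x_ix_{i+2}\}.
\]
We claim that $C$ contains at least two of them. Suppose not. Only two other edges of $G_n$ leave $L$, so at most three edges of $C$ leave $L$. This number is even and positive, so it is two, and $C$ covers $L$ by a single path. The same holds for $R$. Contracting these two paths to $u$ and $v$ turns $C$ into a Hamiltonian cycle of $P$, a contradiction.

Let $3\le i\le n-2$. If $C$ avoided $x_{i-1}x_{i+1}$, then by the claim it would contain the other two edges of $E_{i-1}$ and the other two edges of $E_i$. These are four distinct edges at $x_i$, which is impossible. Hence $C$ contains $x_jx_{j+2}$ for all $2\le j\le n-3$. This determines both edges of $C$ at each of $x_4,\dots,x_{n-3}$. The remaining 14 vertices span at most 28 edges, and (1) follows.

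\bigskip

\noindent (2) \emph{$H_n$ has at least one and at most $2^{33}\cdot 12^{10}$ Hamiltonian cycles.}

\smallskip

A Hamiltonian cycle of $H_n$ has eight edge-ends at the ports of a given cell. Six of them belong to edges going to the three other vertices of the cell. So exactly two edges of the cycle leave the cell, and the cycle covers the cell by a single path. Contracting the cells therefore gives a Hamiltonian cycle of $G_n$. Conversely, any two ports of a cell are joined by $2!\cdot 3!=12$ Hamiltonian paths of the cell. Thus a Hamiltonian cycle of $G_n$ with $s\le 5$ spokes arises from exactly $2^s\cdot 12^{10}$ Hamiltonian cycles of $H_n$, and (2) follows from~(1).

\bigskip

\noindent (3) \emph{$H_n$ is $4$-connected.}

\smallskip

The disjoint cycles
\[
a'v'w'u'b'a' \qquad\text{and}\qquad w\,a\,x_2x_1\,x_3x_4\ldots x_{n-2}\,x_nx_{n-1}\,b\,w
\]
cover the vertices of $G_n$. Using a Hamiltonian path in each cell, we turn them into two disjoint cycles covering the vertices of $H_n$. Each of these passes through five cells, and every spoke joins one cycle to the other. We show that from any vertex $y$ there are four paths to the cycle not containing $y$, any two of which share only $y$.

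If $y$ lies in a cell, join it within the cell to the four ports by paths sharing only $y$ (one is trivial if $y$ is a port). Two of these paths continue directly along spokes. The other two leave the cell in opposite directions along the cycle containing $y$. They follow it into the next cell on either side, and leave these two cells by spokes.

Otherwise $y=x_i$ with $2\le i\le n-1$. Put $x_0=a$ and $x_{n+1}=b$. The four paths
\[
x_ix_{i-1}x_{i-3}\ldots,\qquad x_ix_{i-2}x_{i-4}\ldots,\qquad x_ix_{i+1}x_{i+3}\ldots,\qquad x_ix_{i+2}x_{i+4}\ldots
\]
lead to the four cells replacing $x_0,x_1,x_n,x_{n+1}$, and each continues through its cell and along a spoke.

Now let $S$ be a set of at most three vertices. One of the two cycles, say $D$, has at most one vertex in $S$, so $D-S$ is connected. For any vertex outside $D$ and $S$, one of its four paths avoids $S$ and joins it to $D-S$. So $H_n-S$ is connected, which proves~(3).

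\bigskip

By (2) and the pigeonhole principle, infinitely many of the graphs $H_n$ have the same positive number of Hamiltonian cycles. By (3), they are as required. \hfill $\Box$

\bigskip

\noindent \textbf{Remark.} The proof does not need the value of $c$, but it is easy to find. Given the edges forced in~(1), a Hamiltonian cycle $C$ of $G_n$ must use $x_1x_3$, as otherwise $x_1x_2$ is used and $x_3$ has only one edge. So $C$ contains either $x_2x_1x_3$, or both $u'x_1x_3$ and $ax_2$. In the latter case call the left end of the strip \emph{open}, and do likewise on the right. At least one end is open.

If only the left end is open, then $C$ meets $P-u-v$ in a Hamiltonian path from $u'$ to $a$. This path contains $wbb'$ and $a'v'w'$, so it is $u'w'v'a'b'bwa$ or $u'b'bww'v'a'a$. The right end is symmetric. If both ends are open, then $C$ meets $P-u-v$ in two paths. One of them joins $u'$ to $a$, since otherwise adding $u'ua$ and $bvv'$ would give a Hamiltonian cycle of $P$. The two paths are then $u'w'wa$ and $bb'a'v'$, or $u'b'a'a$ and $bww'v'$.

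So $G_n$ has six Hamiltonian cycles, two with two spokes and four with four spokes. Hence for every order $n+68\ge 75$ there is a 4-regular 4-connected graph with exactly $(2\cdot 2^2+4\cdot 2^4)\cdot 12^{10}=6\cdot 12^{11}$ Hamiltonian cycles.

\begin{thebibliography}{9}

\bibitem{Ha18} M. Haythorpe, On the minimum number of Hamiltonian cycles in regular graphs, \emph{Experiment. Math.} \textbf{27} (2018) 426--430.

\bibitem{Jo23} J. Jooken, Improved asymptotic upper bounds for the minimum number of pairwise distinct longest cycles in regular graphs, arXiv:2310.17469.

\bibitem{Me73} G.\,H.\,J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} \textbf{14} (1973) 55--60.

\bibitem{Sh75} J. Sheehan, The multiplicity of Hamiltonian circuits in a graph, in: \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 477--480.

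\bibitem{TZ21} C. Thomassen and C.\,T. Zamfirescu, 4-regular 4-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles, \emph{Australas. J. Combin.} \textbf{81} (2021) 334--338. Our description follows the version arXiv:2104.06347.

\bibitem{Za22} C.\,T. Zamfirescu, Regular graphs with few longest cycles, arXiv:2104.10020.

\end{thebibliography}

\end{document}
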